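\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propos}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{example}[theor]{Example}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\agl}{\widehat{\mathfrak{gl}}}
\newcommand{\asll}{\widehat{\mathfrak{sl}}}
\newcommand{\UU}{\mathrm U}
\newcommand{\tor}{\ddot{\UU}}
\newcommand{\UN}{\UU'_q(\asll_N)}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

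\begin{document}

\title[Fusion rules for the quantum toroidal algebra]{Fusion rules for representations of the quantum toroidal algebra on integrable modules of the quantum affine algebra of type $\gl_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrable level $L$ highest weight modules of $\UU_q(\agl_N)$ carry actions of the quantum toroidal algebra of levels $(0,L)$, $(L,0)$ and $(L,L)$. The tensor product of modules of the first two kinds is shown to decompose, after completion, into modules of the third kind, the multiplicities being the fusion coefficients of the Wess--Zumino--Witten model. A state--field correspondence is established in which the level $0$ action of the quantum affine algebra becomes the adjoint action on the descendants of a $q$-vertex operator.
\end{abstract}

\maketitle

\section{Introduction}
\noindent In this article we study tensor products of representations of the quantum toroidal algebra $\tor$ of type $\sll_N$, $N\geq3$, introduced in \cite{GKV}. Let $\la$ be a dominant integral weight of $\asll_N$ of level $L\geq1$, and let
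\[
\widetilde V(\la)=\KK[H_-]\otimes V(\la)
\]
be the corresponding irreducible module of $\UU_q(\agl_N)$. Takemura and Uglov \cite{TU} found that $\tor$ acts on $\widetilde V(\la)$, so that this space has a second action of $\UN$, of level $0$. The question behind their work was what such level $0$ actions mean, and the wider hope was that $\tor$ would serve as a symmetry of solvable field theories.

What turns the integrable modules of $\asll_N$ into a field theory is a pair of structures \cite{TK}. These are the fusion product, and the correspondence which attaches an operator to each vector of a module. Our purpose is to show that in the $q$-deformed situation both are supplied by the comultiplication of $\tor$.

Let us explain why this is possible. The fusion product of affine modules cannot be the usual tensor product, because the latter has level $2L$. The level of a $\tor$-module is, however, a pair of numbers. Besides an action of level $(0,L)$, which we call {\em vertical} and denote by $V(\la,t)$, the space $\widetilde V(\la)$ has for each integer $n$ a {\em horizontal} action $M_n(\la,u)$ of level $(L,nL)$, due to Miki \cite{M1}. Here $t,u$ are non-zero scalars. Since $(0,L)+(L,0)=(L,L)$, the levels allow a tensor product of two of these modules to map to a third. The main result of the article (Theorem \ref{t:main}) is the decomposition
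\begin{equation}\label{eq:intro}
V(\la,t)\boxtimes M_0(\mu,u)\;\cong\;\bigoplus_\nu M_1(\nu,\tilde u)^{\oplus N_{\la\mu}^\nu},
\end{equation}
where $N_{\la\mu}^\nu$ are the level $L$ fusion coefficients of $\asll_N$ and $\tilde u$ is an explicit scalar. The left-hand side is the universal module of positive energy whose completion receives a homomorphism from the ordinary tensor product. We also prove the $n$-point version of (\ref{eq:intro}), in which the multiplicities are the dimensions of the spaces of conformal blocks on a sphere with $n+2$ marked points.

The second result (Theorem \ref{t:sf}) concerns the operators from $M_0(\mu,u)$ to the completion of $M_1(\nu,u')$. We determine all of them which are of highest weight for the adjoint action of $\tor$, and show that each generates exactly a module $V(\la,t)$. Thus $\widetilde V(\la)$ is the space of descendants of a $q$-vertex operator. This gives a meaning to the level $0$ action: it is the adjoint action of $\UN$ on operators between two modules of the same level.

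Let us recall the earlier work. Intertwiners between a vertical and two horizontal modules were discovered by Awata, Feigin and Shiraishi \cite{AFS} for Fock modules of the toroidal algebra of type $\gl_1$, and identified with the refined topological vertex. They were constructed for Fock modules of type $\gl_N$ in \cite{AKM}, which corresponds to $L=1$ in (\ref{eq:intro}). Miki \cite{M1} had already observed that level $1$ vertex operators intertwine certain toroidal actions. In the later developments known to us (see \cite{FOS} and the survey \cite{MNNZ}) the horizontal modules are Fock modules or their tensor products, and the operators are written in terms of free bosons. For arbitrary $L$ one has the $q$-vertex operators of Frenkel and Reshetikhin \cite{FR,DJO}, whose components are labelled by a finite-dimensional module, and so correspond to primary fields only. The toroidal structure of a single module $\widetilde V(\la)$ is described in \cite{FJM,BMRT}. A relation between instanton sums and level $L$ conformal blocks was proposed in \cite{FMMW}.

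The proof has three main elements. First, certain fused currents in the sense of \cite{FJMM} act on horizontal modules as exponentials of bosons. This restricts the possible weights of highest weight operators. Second, none of the permitted weights lies below another, and therefore all null vectors among the descendants vanish. Third, the highest component of a $q$-vertex operator automatically satisfies the additional relation demanded by $\tor$. The count is thereby reduced to the quantum affine algebra, where it follows from Teleman's vanishing theorem \cite{T}.

We point out two limits of the article. The parameter $q$ is an indeterminate throughout, and we do not study the convergence or the braiding of products of intertwiners. Also, we define $V(\la,t)$ by its highest weight, and rely on \cite{FJM} for its identification with $\widetilde V(\la)$. A comparison with the semi-infinite wedge formulas of \cite{TU} is neither needed nor made.

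Section \ref{s:pre} fixes the notation and collects what we need about quantum affine algebras. The horizontal modules are described in Section \ref{s:hor}. The first two elements of the proof occupy Section \ref{s:prim}, and the third occupies Section \ref{s:ext}. The theorems are stated and proved in Section \ref{s:fus}. The appendix contains a computation with fused currents.

\section{Preliminaries}\label{s:pre}

\subsection{Preliminaries on the quantum toroidal algebra}\label{sec:tor}
Let $\KK$ be an algebraic closure of $\CC(q)$, with a fixed root $q^{1/N}$. Fix $N\geq3$ and $L\geq1$, and put $\ka=q^L$. The algebra $\tor$ is generated by a central invertible element $C$ and by the coefficients of the currents
\begin{gather*}
E_i(z)=\sum_{r\in\ZZ}E_{i,r}z^{-r},\qquad F_i(z)=\sum_{r\in\ZZ}F_{i,r}z^{-r},\\
K_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}\Big).
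\end{gather*}
We let $i$ run over $\ZZ$, with the identification
\begin{equation}\label{eq:per}
X_{i+N}(z)=X_i(\ka^2z)\qquad(X=E,F,K^\pm).
\end{equation}
Set
\[
\gamma_{ii}(z,w)=\frac{q^2z-w}{z-q^2w},\quad
\gamma_{i,i+1}(z,w)=\frac{z-w}{qz-q^{-1}w},\quad
\gamma_{i+1,i}(z,w)=\frac{q^{-1}z-qw}{z-w},
\]
and $\gamma_{ij}=1$ if $i-j\not\equiv0,\pm1\bmod N$. We write $X\star Y=\gamma$ for $XY=\gamma\,YX$. For those $i,j$ for which $\gamma_{ij}$ has been defined, the relations are
\begin{gather}
K_i^\pm(z)\star K_j^\pm(w)=1,\qquad K_i^-(z)\star K_j^+(w)=\gamma_{ij}(z,Cw)/\gamma_{ij}(Cz,w),\\
K_i^+(z)\star E_j(w)=\gamma_{ij}(Cz,w),\qquad K_i^-(z)\star E_j(w)=\gamma_{ij}(z,w),\label{eq:KE}\\
K_i^+(z)\star F_j(w)=\gamma_{ij}(z,w)^{-1},\qquad K_i^-(z)\star F_j(w)=\gamma_{ij}(Cz,w)^{-1},\label{eq:KF}\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}\big(\delta(Cw/z)K_i^+(w)-\delta(Cz/w)K_i^-(z)\big),\label{eq:EF}\\
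E_i(z)\star E_j(w)=\gamma_{ij}(z,w),\qquad F_i(z)\star F_j(w)=\gamma_{ij}(z,w)^{-1},\label{eq:EE}
\end{gather}
together with the usual cubic Serre relations. Here $\delta(z)=\sum_{r\in\ZZ}z^r$. In a relation beginning with $K_i^\pm(z)$ the rational function is expanded in $z^{\mp1}$, while in (\ref{eq:EE}) the denominators are cleared.

This is the algebra of \cite{FJM} with $q_3=q^{2L/N}$, written in terms of the currents $X_i(q_3^iz)$, except that the central element $K_0K_1\cdots K_{N-1}$ is not set equal to $1$. Up to the reflection $i\mapsto-i$, the parameters are those used in \cite{TU} at level $L$. A module has {\em level} $(l_v,l_h)$ if $C=q^{l_v}$ and $K_0\cdots K_{N-1}=q^{l_h}$ on it.

As in \cite{DF}, it is convenient to factorize the Cartan currents. Define the series $k_j^\pm(z)$, with constant term $1$, by
\begin{equation}\label{eq:k}
K_i^\pm(z)=K_i^{\pm1}k_i^\pm(z)k_{i+1}^\pm(z)^{-1},\qquad k_{j+N}^\pm(z)=k_j^\pm(\ka^2z).
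\end{equation}
They exist and are unique because $\ka$ is not a root of unity. Put
\[
g_0(x)=\frac{1-q^{-2}x}{1-x},\qquad g_1(x)=\frac{1-q^2x}{1-x}\qquad\in\KK[[x]].
\]
By (\ref{eq:KE}) and (\ref{eq:KF}), $k_j^\pm(z)$ commutes with $E_i(w)$ and $F_i(w)$ unless $j\equiv i,i+1\bmod N$, and for $\epsilon=0,1$
\begin{equation}\label{eq:kE}
\begin{aligned}
k_{i+\epsilon}^+(z)\star E_i(w)&=g_\epsilon(w/Cz),& k_{i+\epsilon}^-(z)\star E_i(w)&=g_{1-\epsilon}(z/w),\\
k_{i+\epsilon}^+(z)\star F_i(w)&=g_\epsilon(w/z)^{-1},\quad& k_{i+\epsilon}^-(z)\star F_i(w)&=g_{1-\epsilon}(Cz/w)^{-1}.
\end{aligned}
\end{equation}

The currents $X_i(q^iz)$ with $0<i<N$, together with $C^{\pm1}$, satisfy Drinfeld's relations for $\UN$. They generate the subalgebra $\UU_v$. Let $\cU$ be the subalgebra generated by $\UU_v$ and $K_0^\pm(z)$. For $r\neq0$ there is a unique element $Z_r\in H_{0,r}+\sum_{0<i<N}\KK H_{i,r}$ commuting with $\UU_v$. The commutator $[Z_r,Z_{-r}]$ is a non-zero multiple of $C^r-C^{-r}$, since the determinant of the deformed affine Cartan matrix is proportional to $(1-q^{2Lr})(1-q^{2(N+L)r})$. So the $Z_r$ generate a Heisenberg algebra $H$, and $\cU$ is generated by an image of $\UU'_q(\agl_N)$ and the central elements $(K_0\cdots K_{N-1})^{\pm1}$.

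We denote by $P_N^+(L)$ the set of weights $\la=\sum_{i=0}^{N-1}\la_i\Lambda_i$ with $\la_i\in\ZZ_{\geq0}$ and $\sum\la_i=L$, and read the index of $\la_i$ modulo $N$. The finite part of a weight $\sigma$ is $\ov\sigma$. For an $\sll_N$-weight $\zeta$, the operator $q^\zeta$ multiplies a vector on which $K_i=q^{\sigma_i}$ by $q^{(\zeta,\ov\sigma)}$. We put $\omega=\ov\Lambda_{N-1}-\ov\Lambda_1$.

\subsection{The vertical modules}\label{sec:vert}
Let $\UU^-\subset\tor$ be generated by the $F_i(z)$, and $B\subset\tor$ by $C^{\pm1}$, the $E_i(z)$ and the $K_i^\pm(z)$. The multiplication $\UU^-\otimes B\to\tor$ is bijective. This is the triangular decomposition of \cite{H}. Its proof involves only two nodes at a time, and is therefore unaffected by the shift in (\ref{eq:per}).

An {\em $\ell$-weight} $\Psi$ is a family of series $\Psi_i^\pm(z)\in\KK[[z^{\mp1}]]$ satisfying (\ref{eq:per}) and $\Psi_i^+(\infty)\Psi_i^-(0)=1$. The Verma module $\mathbb V_\Psi$ is generated by a vector $v_0$ with the relations
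\[
Cv_0=v_0,\qquad E_i(z)v_0=0,\qquad K_i^\pm(z)v_0=\Psi_i^\pm(z)v_0.
\]
It is free over $\UU^-$, and is graded by the numbers of factors $F_0,\dots,F_{N-1}$ applied to $v_0$. The total number of factors is the {\em depth}. Let $V_\Psi$ be the quotient by the largest proper graded submodule. Only the multiples of $v_0$ in $V_\Psi$ are annihilated by all $E_i(z)$, and hence $V_\Psi$ is irreducible.

Let $\bla=(\la^1,\dots,\la^n)\in P_N^+(L)^n$ and $\bt=(t_1,\dots,t_n)\in(\KK^\times)^n$. Define $t_{s,j}$ for $j\in\ZZ$ by $t_{s,0}=t_s$ and $t_{s,j+1}=q^{-2\la^s_j}t_{s,j}$. Let $\Psi_{\bla,\bt}$ consist of the expansions at $\infty$ and $0$ of the functions
\begin{equation}\label{eq:Psi}
\Psi_i(z)=q^{\sigma_i}\frac{Q_{i+1}(z)}{Q_i(z)},\qquad Q_j(z)=\prod_{s=1}^n(z-t_{s,j}),\qquad\sigma=\sum_{s=1}^n\la^s.
\end{equation}
We write $V(\bla,\bt)$ for the corresponding irreducible module. It has level $(0,nL)$. We say that $\bt$ is {\em separated} if $t_s/t_{s'}\in\CC\setminus\{1\}$ for $s\neq s'$. For $n=1$ this is no restriction.

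\medskip
\noindent{\bf Remark.} For $n=1$, (\ref{eq:Psi}) is the highest weight of an evaluation module twisted by Miki's automorphism, see \cite{M2} and \cite[Section 5.2]{FJM}. Thus $V(\la,t)$ is the space $\widetilde V(\la)$, with the standard level $L$ action of the elements $E_{i,0},F_{i,0},K_i$. We use this fact only to interpret the results.

\subsection{Modules of positive energy and intertwiners}
A $\tor$-module $M=\bigoplus_{d\leq0}M_d$ with $\dim M_d<\infty$ has {\em positive energy and slope $n\in\ZZ$} if
\begin{itemize}
\item it has level $(L,nL)$, and the $K_i$ are diagonalizable with eigenvalues in $q^\ZZ$;
\item all $H_{i,r}$, and the $E_{i,r},F_{i,r}$ with $0<i<N$, have degree $r$, and the $K_i$ have degree $0$;
\item $E_{0,r}$ has degree $r+n$, and $F_{0,r}$ has degree $r-n$.
\end{itemize}
Omitting the last condition, we get the notion of a $\cU$-module of positive energy. We put $M^\vee=\bigoplus M_d^*$ and $\wh M=\prod M_d$. These are a right and a left module, and $\wh M$ carries the product topology. For a current $X(z)$, $m\in M$ and $m^*\in M^\vee$, the series $X(z)m$ has finitely many negative powers of $z$, and $m^*X(z)$ has finitely many positive powers.

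Let $V$ be a module with $C=1$, and let $M$ have positive energy. Drinfeld's comultiplication (see \cite{DI}) makes $V\otimes M$ a $\tor$-module:
\begin{equation}\label{eq:cop}
\begin{aligned}
E_i(z)&\mapsto E_i(z)\otimes1+K_i^-(z)\otimes E_i(z),&K_i^-(z)&\mapsto K_i^-(z)\otimes K_i^-(z),\\
F_i(z)&\mapsto1\otimes F_i(z)+F_i(\ka z)\otimes K_i^+(z),\ &K_i^+(z)&\mapsto K_i^+(\ka z)\otimes K_i^+(z).
\end{aligned}
\end{equation}
Each coefficient acts on a given vector by a finite sum. Let $M'$ also have positive energy. An {\em intertwiner} is a homomorphism $\Phi:V\otimes M\to\wh{M'}$. In terms of the components $\Phi_v=\Phi(v\otimes\cdot)$ this means
\begin{gather}
E_i(z)\Phi_v=\Phi_{E_i(z)v}+\Phi_{K_i^-(z)v}E_i(z),\label{eq:iE}\\
F_i(z)\Phi_v=\Phi_vF_i(z)+\Phi_{F_i(\ka z)v}K_i^+(z),\label{eq:iF}\\
K_i^+(z)\Phi_v=\Phi_{K_i^+(\ka z)v}K_i^+(z),\qquad K_i^-(z)\Phi_v=\Phi_{K_i^-(z)v}K_i^-(z).\label{eq:iK}
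\end{gather}

\begin{lemma}\label{l:rad}
The vectors $v$ with $\Phi_v=0$ form a submodule of $V$. The same is true for homomorphisms of $\cU$-modules. If $V=\UU^-v_0$, then the image of $\Phi$ is $\UU^-\Phi_{v_0}(M)$.
\end{lemma}
\begin{proof}
By (\ref{eq:iK}), $\Phi_{H_{i,r}v}$ is proportional to $[H_{i,r},\Phi_v]$, and $\Phi_{K_iv}=K_i\Phi_vK_i^{-1}$. So these vectors are preserved by the Cartan currents, and then, by (\ref{eq:iE}), by $E_i(z)$. The rest follows on rewriting (\ref{eq:iF}) as
\begin{equation}\label{eq:desc}
\Phi_{F_i(\ka z)v}=[F_i(z),\Phi_v]\,K_i^+(z)^{-1}.
\end{equation}
\end{proof}

\subsection{Preliminaries on the quantum affine algebra}
Let $U=\UU'_q(\asll_m)$, $m\geq2$, with Chevalley generators $e_i,f_i,q^{\pm h_i}$, graded by the affine root lattice. We use the following known results.

\smallskip
{\bf(A)} (\cite{KT}, \cite[Section 3]{EKP}.) Drinfeld's comultiplication is conjugate to a Drinfeld--Jimbo comultiplication by a triangular factor of the universal $R$-matrix. Namely, let $V$ be a weight module with $C=1$. Let $M$ be a weight module in which each vector is annihilated by $U_\beta$ for all but finitely many $\beta>0$. Then this factor gives an isomorphism $J:V\otimes_{DJ}M\to V\otimes M$, natural in $V$. It will not matter which of the usual versions of the Drinfeld--Jimbo comultiplication occurs here.

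{\bf(B)} (\cite[Section 4]{CP2}.) Let $m=2$, and let $V$ be a module with $C=1$ generated by a non-zero eigenvector of $K^\pm(z)$ annihilated by $E(z)$. If $K$ has finitely many eigenvalues on $V$, all in $q^\ZZ$, then $V$ is finite-dimensional. Moreover the eigenvalues of $K^\pm(z)$ on the generator are the expansions of a finite product of functions $q(z-q^{-2}b)/(z-b)$, $b\in\KK^\times$.

{\bf(C)} (\cite{CP1}.) For $n=1$, the irreducible $\UN$-module with highest $\ell$-weight $(\Psi_i)_{0<i<N}$ given by (\ref{eq:Psi}) is Jimbo's evaluation module on the irreducible $\UU_q(\sll_N)$-module of highest weight $\ov\la$. The evaluation point is $t$, up to a power of $q^{1/N}$ and a sign independent of $\la$.

{\bf(D)} (\cite[Theorem 0]{T}.) Let $\ov W$ be the tensor product of the evaluation modules of $\sll_N[x^{\pm1}]$ with highest weights $\ov\la^1,\dots,\ov\la^n$ at distinct points of $\CC^\times$. Let $\mu,\nu\in P_N^+(L)$, and let $\ov V(\mu)$ be the irreducible $\asll_N$-module. Then the $\sll_N$-module of highest weight $\ov\nu$ does not occur in $H_b(x^{-1}\sll_N[x^{-1}],\ov W\otimes\ov V(\mu))$ for $b>0$. Its multiplicity for $b=0$ is the dimension of the space of conformal blocks, that is, the coefficient $N_{\bla\mu}^\nu$ of $\nu$ in the level $L$ fusion product $\la^1*\dots*\la^n*\mu$.

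\smallskip
Put $W(\bla,\bt)=\cU v_0\subset V(\bla,\bt)$. This space is spanned by products of $F_{i,r}$, $0<i<N$, applied to $v_0$, and it is annihilated by $E_0(z)$. Hence it is an irreducible $\UU_v$-module, and the $Z_r$ act on it by scalars. The next proposition counts $q$-vertex operators. Statements of this kind go back to \cite{FR,DJO}, and we include a proof of the form we need.

\begin{propos}\label{p:count}
Let $\bt$ be separated. Then $W=W(\bla,\bt)$ is finite-dimensional, and
\[
\dim\Hom_{\UN}\big(W\otimes V(\mu),\wh{V(\nu)}\big)=N_{\bla\mu}^\nu.
\]
\end{propos}
\begin{proof}
A rescaling of the argument of the currents does not change $V(\mu)$ and $V(\nu)$, so we may assume that the $t_s$ are distinct complex numbers. By (A) we may use Drinfeld--Jimbo tensor products. Let $A$ be the localization of $\CC[q^{1/N}]$ at $q^{1/N}=1$. A bar will denote reduction modulo its maximal ideal. By (C), the tensor product of the modules $W(\la^s,t_s)$ has an $A$-form $W_A$ whose reduction is a module $\ov W$ as in (D). Since $\ov W$ is irreducible, so is this tensor product. It has the same highest $\ell$-weight as $W$, and is therefore $W$.

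For a module $Y$ of level $L$ put
\[
\cC(Y)=\Big((W\otimes Y)\Big/\sum_{i=0}^{N-1}f_i(W\otimes Y)\Big)_{\ov\nu},
\]
and use the same notation over $A$. The right module $V(\nu)^\vee$ is defined by a generator of weight $\nu$ annihilated by the $f_i$ and the $e_i^{\nu_i+1}$. In the integrable module $W\otimes V(\mu)$, a vector of weight $\nu$ in the image of $e_i^{\nu_i+1}$ lies in the image of $f_i$. Hence the space in the statement is dual to $\cC(V(\mu))$.

Let $U_A^-$ be the $A$-algebra generated by the $f_i$. Consider the exact sequence $0\to R\to P\to V_A(\mu)\to0$, where $P$ and $V_A(\mu)$ are generated over $U_A^-$ by the highest weight vectors of the Verma module and of $V(\mu)$. It consists of free $A$-modules and reduces to the corresponding sequence for $\asll_N$ \cite{Lu}. By Nakayama's lemma, $R$ is generated over $U_A^-$ by the $N$ vectors $f_i^{\mu_i+1}v_\mu$. By triangularity of the comultiplication, $W_A\otimes R$ is generated over $U_A^-$ by $W_A$ tensored with these vectors, and $W_A\otimes P$ is freely generated by $W_A\otimes v_\mu$. Thus in the exact sequence
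\[
\cC(R)\to\cC(P)\to\cC(V_A(\mu))\to0
\]
the first term is finitely generated over $A$, and the second is free of finite rank.

The reduction of $\cC(Y)$ is $H_0(\wh{\mathfrak n}_-,\ov W\otimes\ov Y)_{\ov\nu}$, where $\wh{\mathfrak n}_-=\mathfrak n_-\oplus x^{-1}\sll_N[x^{-1}]$. By Kostant's theorem, a dominant weight does not occur in the higher $\mathfrak n_-$-homology of an integrable $\sll_N$-module. So (D) and the Hochschild--Serre spectral sequence show that $H_b(\wh{\mathfrak n}_-,\ov W\otimes\ov V(\mu))_{\ov\nu}$ vanishes for $b=1$ and has dimension $N_{\bla\mu}^\nu$ for $b=0$. Therefore $\cC(R)\to\cC(P)$ is injective after reduction, and takes a minimal set of generators to a part of a basis. Its cokernel is then free of rank $N_{\bla\mu}^\nu$. Extension of scalars to $\KK$ completes the proof.
\end{proof}

\section{The Horizontal Modules}\label{s:hor}

\subsection{The fused currents}
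We recall a construction of \cite{FJMM}. On a module of positive energy, and for $0<b-a<N$, put
\begin{align*}
E_{a,b}(z)&=\prod_{i=a}^{b-2}(1-z_i/z_{i+1})\cdot E_{b-1}(z_{b-1})\cdots E_a(z_a)\Big|_{z_a=\dots=z_{b-1}=z},\\
F_{a,b}(z)&=\prod_{i=a}^{b-2}(1-z_{i+1}/z_i)\cdot F_a(z_a)\cdots F_{b-1}(z_{b-1})\Big|_{z_a=\dots=z_{b-1}=z}.
\end{align*}
(A symbol with two indices and an argument always denotes a fused current.) We define $E_{a,a+N}(z)$ by the first formula with the additional factor $1-q^{-2}\ka^{-2}z_a/z_{a+N-1}$, and we put $F_{a,a}(z)=1$.

By (\ref{eq:EE}), the scalar factors allow any one of the currents to be moved to either end of the product. Hence all matrix coefficients are Laurent polynomials before the variables are set equal. The fused currents are thus well defined, and their coefficients are homogeneous operators.

\subsection{Definition of the horizontal modules}
On a $\cU$-module of positive energy put
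\begin{equation}\label{eq:Y}
Y(z)=k_0^-(z)\,F_{1,N}(z/\ka)\,k_1^+(z/\ka)^{-1}q^\omega.
\end{equation}

\begin{propos}[\cite{M1}, {\cite[Theorem 4.1]{FJM}}]\label{p:miki}
Let $u\in\KK^\times$. On any $\cU$-module of positive energy and slope $n$ the formulas
\[
E_0(z)=uz^nY(z),\qquad F_0(z)=u^{-1}z^{-n}k_1^-(z/\ka)^{-1}E_{1,N}(z/\ka)\,k_0^+(z)\,q^{-\omega}
\]
extend the action to $\tor$.
\end{propos}

\noindent The four factors $k^\pm_j$ here are the exponentials $e^{A_\pm},e^{B_\pm}$ of \cite{FJM}. The parameters are generic in that paper, but the verification applies whenever $q$ and $\ka$ are not roots of unity. The cited statement is the case $n=0$. The general case follows by applying powers of the automorphism
\begin{equation}\label{eq:T}
E_0(z)\mapsto zE_0(z),\qquad F_0(z)\mapsto z^{-1}F_0(z),\qquad K_0^\pm(z)\mapsto C^{\pm1}K_0^\pm(z),
\end{equation}
which fixes $\UU_v$.

For $\mu\in P_N^+(L)$ let $\cU$ act on $\widetilde V(\mu)=\KK[Z_{-1},Z_{-2},\dots]\otimes V(\mu)$, with $K_0\cdots K_{N-1}=\ka^n$. We denote by $M_n(\mu,u)$ the irreducible $\tor$-module given by Proposition \ref{p:miki}.

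\begin{lemma}\label{l:boson}
For $-N<j\leq0$ there are $c_j\in\KK^\times$ and an $\sll_N$-weight $\zeta_j$ such that, on every module given by Proposition \ref{p:miki},
\[
E_{j,j+N}(z)=c_j\,uz^n\,k_j^-(z)\,k_j^+(\ka z)^{-1}q^{\zeta_j}.
\]
\end{lemma}

\noindent The proof is given in the appendix.

\section{The Primary Fields}\label{s:prim}
Throughout this section $M=M_0(\mu,u)$ and $M'=M_n(\nu,u')$.

\subsection{Primary fields and their descendants}
\begin{defin}\label{d:prim}
A {\em primary field} of $\ell$-weight $\Psi$ is a linear map $\phi:M\to\wh{M'}$ such that for all $i$
\begin{gather*}
E_i(z)\phi=\Psi_i^-(z)\,\phi E_i(z),\\
K_i^+(z)\phi=\Psi_i^+(\ka z)\,\phi K_i^+(z),\qquad K_i^-(z)\phi=\Psi_i^-(z)\,\phi K_i^-(z).
\end{gather*}
\end{defin}

\begin{lemma}\label{l:verma}
The map $\Phi\mapsto\Phi_{v_0}$ is a bijection from the intertwiners $\mathbb V_\Psi\otimes M\to\wh{M'}$ to the primary fields of $\ell$-weight $\Psi$.
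\end{lemma}
\begin{proof}
A primary field is a homomorphism of $B$-modules $v_0\otimes M\to\wh{M'}$. So it is enough to show that the map
\[
\tor\otimes_B(v_0\otimes M)=\UU^-\otimes M\longrightarrow\mathbb V_\Psi\otimes M
\]
is bijective. Let $x\in\UU^-$ be homogeneous with respect to the numbers of factors $F_i$ and to the sum of their mode indices. Let $m\in M_d$ be a weight vector. By (\ref{eq:cop}), $x(v_0\otimes m)$ is a non-zero multiple of $xv_0\otimes m$, plus terms of smaller depth, plus terms of the same depth whose second factor has degree greater than $d$. The depth is bounded below and the degree is bounded above. The map is therefore triangular and bijective.
\end{proof}

Let $\phi\neq0$ be a primary field, and $\Phi$ its extension. By Lemma \ref{l:rad}, the homogeneous vectors $v$ with $\Phi_v=0$ span a submodule of $\mathbb V_\Psi$. Let $D(\phi)$ be the quotient. Then $\Phi$ is defined on $D(\phi)\otimes M$, and $\Phi_v\neq0$ for every non-zero homogeneous $v\in D(\phi)$.

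Since $\phi\neq0$, we have $\Psi_i^+(\infty)=q^{\sigma_i}$ with $\sigma_i\in\ZZ$. Let $Q_j^\pm(z)$ be the eigenvalue of $k_j^\pm(z)^{-1}$ on $v_0$, so that
\begin{equation}\label{eq:Q}
\begin{gathered}
\Psi_i^\pm=q^{\pm\sigma_i}Q_{i+1}^\pm/Q_i^\pm,\qquad Q^\pm_{j+N}(z)=Q_j^\pm(\ka^2z),\\
k_j^+(z)^{-1}\phi=Q_j^+(\ka z)\,\phi\,k_j^+(z)^{-1},\qquad\phi\,k_j^-(z)=Q_j^-(z)\,k_j^-(z)\,\phi.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:int}\mbox{}\\
{\em(i)} For each $i$ the series $\Psi_i^\pm$ are the expansions of a product of $\sigma_i$ functions $q(z-q^{-2}b)/(z-b)$.\\
{\em(ii)} The homogeneous components of $D(\phi)$ are finite-dimensional. On a component of depth $l$, each joint eigenvalue of the $k_j^+(z)^{-1}$ has the form
\begin{equation}\label{eq:eig}
Q_j^+(z)\prod_{b\in B_j}\frac{z-q^{-2}b}{z-b}\prod_{b\in B_{j-1}}\frac{z-q^2b}{z-b},
\end{equation}
where the $B_j$ are finite multisets in $\KK^\times$ with $B_{j+N}=\ka^{-2}B_j$ and $|B_0|+\dots+|B_{N-1}|=l$.
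\end{lemma}
\begin{proof}
(i) The currents with index $i$ give an action of $U=\UU'_q(\asll_2)$. Let $D_i=Uv_0\subset D(\phi)$. By (A), the map $\Phi J:D_i\otimes_{DJ}M\to\wh{M'}$ is $U$-linear, and so it defines a $U$-linear map $D_i\to\Hom_\KK(M,\wh{M'})$. Let $D'$ be the kernel of the latter. Naturality of $J$ gives $\Phi(D'\otimes M)=0$. The submodule $D'$ is graded, because $K_i$ separates the components of $D_i$. Hence $D'=0$.

The operators $E_{i,0},F_{i,0}$ shift the affine weights of $\widetilde V(\mu)$ and $\widetilde V(\nu)$ by real roots. So they are locally nilpotent on $M$ and on $M'^\vee$. Thus $\Hom_\KK(M,\wh{M'})$ is a direct product of finite-dimensional modules of the Hopf subalgebra $\UU_q(\sll_2)=\langle E_{i,0},F_{i,0},K_i^{\pm1}\rangle$. A vector of depth $r$ in $D_i$ has weight $\sigma_i-2r$ and is annihilated by $E_{i,0}^{r+1}$. If $r>\sigma_i$, this operator is injective on that weight space in every finite-dimensional module. Hence $D_i$ vanishes in depth greater than $\sigma_i$. Now (B) gives (i), and shows that $\dim D_i<\infty$.

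(ii) The vectors $F_{i,r}v_0$ are thus linearly dependent. Applying $H_{i,\pm1}$, we see that a linear relation among them persists under shifts of $r$. So $p_i(z)F_i(z)v_0=0$ for some non-zero polynomial $p_i$. Consider the series
\[
F_{i_1}(z_1)\cdots F_{i_l}(z_l)v_0\qquad(0\leq i_s<N).
\]
Moving the $s$th current to the right by (\ref{eq:EE}), we find that the series is annihilated by $p_{i_s}(z_s)\prod_{s'>s}(z_s-c_{ss'}z_{s'})$, with suitable $c_{ss'}\in\KK^\times$. These $l$ polynomials have finitely many common zeros. They therefore generate an ideal $I$ of finite codimension in $\KK[z_1^{\pm1},\dots,z_l^{\pm1}]$. The span of the coefficients of the series is a quotient of $\KK[z_1^{\pm1},\dots,z_l^{\pm1}]/I$. By (\ref{eq:kE}), $k_j^+(z)^{-1}$ acts on it as multiplication by (\ref{eq:eig}), where $B_i=\{z_s\mid i_s=i\}$ for $0\leq i<N$. The joint eigenvalues are values of these multipliers at zeros of $I$. Each homogeneous component is a finite sum of such spans, and (ii) follows.
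\end{proof}

\subsection{The weights of primary fields}
\begin{propos}\label{p:class}
Let $\phi\neq0$ be a primary field of $\ell$-weight $\Psi$. Then $n\geq0$, and $\Psi=\Psi_{\bla,\bt}$ for some $\bla\in P_N^+(L)^n$ and $\bt\in(\KK^\times)^n$.
\end{propos}
\begin{proof}
Let $-N<j\leq0$. Apply the first relation of Definition \ref{d:prim} to the $N$ currents in the definition of $E_{j,j+N}(z)$. In the matrix coefficients of the resulting identity the powers of all variables are bounded above on one side and below on the other. So we may set the variables equal, and we obtain
\[
E_{j,j+N}(z)\,\phi=q^{-\sigma_0-\dots-\sigma_{N-1}}\frac{Q_j^-(\ka^2z)}{Q_j^-(z)}\,\phi\,E_{j,j+N}(z).
\]
Substitute Lemma \ref{l:boson} on both sides and use (\ref{eq:Q}). This gives, with some $c\in\KK^\times$,
\[
\big(z^nQ_j^+(\ka^2z)-c\,Q_j^-(\ka^2z)\big)\;k_j^-(z)\,\phi\,k_j^+(\ka z)^{-1}=0.
\]
Choose $m\in M_d$ and $m^*\in(M'_{d'})^*$ such that $\langle m^*,\phi m\rangle\neq0$ and $d+d'$ is maximal. The corresponding matrix coefficient of $k_j^-(z)\phi k_j^+(\ka z)^{-1}$ is a non-zero constant. Hence $z^nQ_j^+(\ka^2z)=c\,Q_j^-(\ka^2z)$. The left-hand side contains only powers $\leq n$, and the right-hand side only powers $\geq0$. Therefore $n\geq0$, and $Q_j(z)=z^nQ_j^+(z)$ is a monic polynomial of degree $n$ with $Q_j(0)\neq0$. By periodicity this holds for all $j$.

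By Lemma \ref{l:int}(i), $\Psi_j^\pm$ are the expansions of $q^{\sigma_j}Q_{j+1}/Q_j$, and this function is a product of $\sigma_j$ factors $q(z-q^{-2}b)/(z-b)$. Fix a coset $tq^{2\ZZ}$. The number of roots of $Q_j$ in it does not depend on $j$. Write these roots as $tq^{-2e_{j,s}}$, with $e_{j,1}\leq e_{j,2}\leq\cdots$. Each of the factors which lies in this coset has a pole with some exponent $e$ and a zero with exponent $e+1$. So, for every $e$, the polynomial $Q_{j+1}$ has at most as many exponents $\leq e$ as $Q_j$ has. Thus $e_{j,s}\leq e_{j+1,s}$. Also $e_{j+N,s}=e_{j,s}+L$ by (\ref{eq:Q}). Hence the numbers $\la^s_j=e_{j+1,s}-e_{j,s}$ define a weight in $P_N^+(L)$. Putting $t_s=tq^{-2e_{0,s}}$ and running over all cosets, we arrive at (\ref{eq:Psi}).
\end{proof}

\subsection{The vanishing of null vectors}
\begin{propos}\label{p:null}
Let $\bt$ be separated. Then $\Phi\mapsto\Phi_{v_0}$ is a bijection from the intertwiners $V(\bla,\bt)\otimes M\to\wh{M'}$ to the primary fields of $\ell$-weight $\Psi_{\bla,\bt}$.
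\end{propos}
\begin{proof}
In view of Lemma \ref{l:verma}, we have to show that $D(\phi)\to V(\bla,\bt)$ is injective for every primary field $\phi\neq0$ of this $\ell$-weight. Suppose that it is not, and take a non-zero homogeneous component of the kernel of the least depth $l>0$. It is annihilated by all $E_i(z)$. It is finite-dimensional, and so contains a joint eigenvector $v'$ of the Cartan currents. Then $\Phi_{v'}$ is a non-zero primary field. By Proposition \ref{p:class} its $\ell$-weight is some $\Psi_{\bla',\bt'}$. Let $Q'_j$ be the polynomials (\ref{eq:Psi}) for $\bla',\bt'$. By Lemma \ref{l:int}(ii),
\begin{equation}\label{eq:QQ}
Q'_j(z)=Q_j(z)\prod_{b\in B_j}\frac{z-q^{-2}b}{z-b}\prod_{b\in B_{j-1}}\frac{z-q^2b}{z-b}.
\end{equation}
We will show that all $B_j$ are empty, which contradicts $l>0$.

Fix a coset $tq^{2\ZZ}$, and let $\eta_j=\sum x^{e+j}\in\ZZ[x^{\pm1}]$, where the sum is over the elements $tq^{-2e}$ of $B_j$. Then $\eta_{j+N}=x^{N+L}\eta_j$. The products in (\ref{eq:QQ}) have as many zeros as poles in the coset. Hence $Q_j$ and $Q'_j$ have the same number of roots in it. This number is $0$ or $1$, because $\bt$ is separated.

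Suppose that it is $1$, and write the roots as $tq^{-2(l_j-j)}$ and $tq^{-2(l'_j-j)}$. Since the weights in $\bla$ and $\bla'$ are dominant of level $L$, both sequences $(l_j)$ and $(l'_j)$ are strictly increasing, and they grow by $N+L$ when $j$ grows by $N$. Comparison of zeros and poles in (\ref{eq:QQ}) gives
\begin{equation}\label{eq:eta}
x^{l'_j}-x^{l_j}=(x-1)(\eta_j-\eta_{j-1}).
\end{equation}
Summing over a period, we get
\[
\sum_{j=1}^N\big(x^{l'_j}-x^{l_j}\big)=(x-1)(x^{N+L}-1)\,\eta_0.
\]
Reduction modulo $x^{N+L}-1$ shows that the two sequences enumerate the same subset of $\ZZ$. So $l'_j=l_{j+r}$ for some $r$. Differentiation at $x=1$ gives $r(N+L)=0$. Thus the left-hand side of (\ref{eq:eta}) is zero.

If the number of roots is $0$, then (\ref{eq:eta}) holds with zero left-hand side from the start. In both cases $\eta_j$ is independent of $j$. Then $\eta_j=x^{N+L}\eta_j$, and $\eta_j=0$.
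\end{proof}

\section{The $q$-vertex operators and the quantum toroidal algebra}\label{s:ext}
In this section $\bt$ is separated, $V=V(\bla,\bt)$, $W=W(\bla,\bt)$ and $M=M_0(\mu,u)$. The polynomials $Q_j$ and the weight $\sigma$ are those of (\ref{eq:Psi}). We put
\begin{equation}\label{eq:u}
\tilde u=\frac{u\,q^{-\sigma_0-(\omega,\ov\sigma)}}{Q_1(0)}=u\prod_{s=1}^n\Big(-t_s^{-1}q^{\la^s_0-(\omega,\ov\la^s)}\Big).
\end{equation}

\subsection{The relation with the current $E_0(z)$}
For $2\leq c\leq N$ let $W_c\subset W$ be spanned by the coefficients of the series
\[
F_{i_1}(z_1)\cdots F_{i_l}(z_l)v_0,\qquad c\leq i_1<\dots<i_l<N,\quad l\geq0.
\]
This space is preserved by all $K_i^\pm(z)$ and $E_i(z)$. Note that $W_N=\KK v_0$.

\begin{lemma}\label{l:W}
For $0<c<N$ we have $Q_c(z)F_c(z)=0$ on $W_{c+1}$.
\end{lemma}
\begin{proof}
We first show that the assertion for a given $c$ follows from
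\begin{equation}\label{eq:Kc}
Q_c(z)\big(K_c^+(z)-K_c^-(z)\big)=0\quad\text{on }W_{c+1}.
\end{equation}
Let $v\in W_{c+1}$ be homogeneous. Since $E_c(w)v=0$, the relations (\ref{eq:EF}) and (\ref{eq:Kc}) show that $E_c(w)$ annihilates $Q_c(z)F_c(z)v$. The other currents $E_i(w)$ commute with $F_c(z)$, and annihilate it by induction on the depth of $v$. Since $V$ is irreducible, $Q_c(z)F_c(z)v=0$.

We now prove (\ref{eq:Kc}) by descending induction. For $c=N-1$ it holds because $Q_c\Psi_c$ is a polynomial. Suppose that it holds for some $c\geq2$, and let $v\in W_{c+1}$. On $v$ the currents $K_{c-1}^\pm(z)$ act by the scalars $\Psi_{c-1}^\pm(z)$, so $Q_{c-1}(K_{c-1}^+-K_{c-1}^-)v=0$. The two expansions of $\gamma_{c-1,c}(z,w)^{-1}$ differ by $(q-q^{-1})\delta(w/z)$. Hence
\[
Q_{c-1}(z)\big(K_{c-1}^+(z)-K_{c-1}^-(z)\big)F_c(w)v=q^{\sigma_{c-1}}(q-q^{-1})\,\delta(w/z)\,Q_c(w)F_c(w)v=0.
\]
The vectors $v$ and the coefficients of $F_c(w)v$ span $W_c$. This proves (\ref{eq:Kc}) for $c-1$.
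\end{proof}

\begin{propos}\label{p:ext}
Let $M'$ be a $\cU$-module of positive energy, let $\Phi:W\otimes M\to\wh{M'}$ be $\cU$-linear, and let $\phi=\Phi_{v_0}$. Then
\[
\tilde u\,z^nY(z)\,\phi=\Psi_0^-(z)\,\phi\,E_0(z).
\]
\end{propos}
\begin{proof}
We claim that for $2\leq c\leq N$
\begin{equation}\label{eq:claim}
Q_1(\ka x)\,[F_{1,c}(x),\Phi_v]=0\qquad(v\in W_c).
\end{equation}
For $c=2$ this follows from (\ref{eq:iF}) and Lemma \ref{l:W}. Suppose that it holds for some $c<N$. Then for $v\in W_c$ the matrix coefficients of $Q_1(\ka x)\Phi_vF_{1,c}(x)$ are Laurent polynomials, since their powers of $x$ are bounded on both sides. Now let $v\in W_{c+1}$. The coefficients of $F_c(\ka y)v$ lie in $W_c$. So (\ref{eq:iF}) and (\ref{eq:claim}) give
\begin{multline*}
Q_1(\ka x)F_{1,c}(x)F_c(y)\Phi_v\\
=Q_1(\ka x)\Phi_vF_{1,c}(x)F_c(y)+Q_1(\ka x)\Phi_{F_c(\ka y)v}F_{1,c}(x)K_c^+(y).
\end{multline*}
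Multiply by $1-y/x$ and take a matrix coefficient. On the left the powers of $x$ and $y$ are bounded above. In the first term on the right they are bounded below. The last term is $1-y/x$ times an element of $\KK[[y^{\pm1}]][x^{\pm1}]$, because $W_c$ is finite-dimensional and $K_c^+(y)m$ is a finite sum for $m\in M$. So we may put $x=y$ in each of the three terms. The last one then vanishes, and we get (\ref{eq:claim}) for $c+1$.

For $c=N$ the claim says that $Q_1(z)F_{1,N}(z/\ka)\phi=Q_1(z)\phi F_{1,N}(z/\ka)$. The relations (\ref{eq:Q}) hold for $\phi$, with $Q_j^+=z^{-n}Q_j$ and $Q_j^-=Q_j/Q_j(0)$. They give
\begin{align*}
\tilde uz^nY(z)\phi&=\tilde u\,q^{(\omega,\ov\sigma)}\,Q_1(z)\,k_0^-(z)F_{1,N}(z/\ka)\,\phi\,k_1^+(z/\ka)^{-1}q^\omega,\\
\Psi_0^-(z)\phi E_0(z)&=\frac{u\,q^{-\sigma_0}}{Q_1(0)}\,Q_1(z)\,k_0^-(z)\,\phi\,F_{1,N}(z/\ka)k_1^+(z/\ka)^{-1}q^\omega.
\end{align*}
The two constants agree by (\ref{eq:u}).
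\end{proof}

\subsection{The image of an intertwiner}
We next show that the target of an intertwiner need not be assumed to be a horizontal module.

\begin{propos}\label{p:image}
Let $M'$ be any $\tor$-module of positive energy, and let $\Phi:V\otimes M\to\wh{M'}$ be an intertwiner. Let $M''\subset M'$ be the submodule spanned by the homogeneous components of the vectors in the image of $\Phi$. Then $M''$ is a direct sum of graded submodules, each isomorphic, up to a shift of degree, to some $M_n(\nu,\tilde u)$ with $\nu\in P_N^+(L)$.
\end{propos}
\begin{proof}
We may assume that $\Phi\neq0$. Comparison of levels shows that $M'$ has slope $n$. Consider the current $G(z)=E_0(z)-\tilde uz^nY(z)$ on $M'$. By (\ref{eq:iE}) and Proposition \ref{p:ext} we have $G(z)\Phi_{v_0}=0$. We claim that
\begin{equation}\label{eq:loc}
(z-\ka w)(w-\ka z)\,[G(z),F_i(w)]=0\qquad(0\leq i<N).
\end{equation}
For $E_0(z)$ in place of $G(z)$ this follows from (\ref{eq:EF}). The current $Y(z)$ commutes with $F_i(w)$ for $i\neq0$, by Proposition \ref{p:miki}. For $i=0$, note that $q^\omega$ commutes with $F_0(w)$, so that (\ref{eq:kE}) gives
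\begin{align*}
Y(z)F_0(w)&=g_1(\ka w/z)\,k_0^-(z)F_{1,N}(z/\ka)F_0(w)\,k_1^+(z/\ka)^{-1}q^\omega,\\
F_0(w)Y(z)&=g_1(\ka z/w)\,k_0^-(z)F_0(w)F_{1,N}(z/\ka)\,k_1^+(z/\ka)^{-1}q^\omega.
\end{align*}
Applying (\ref{eq:EE}) to $F_1(z/\ka)$ and to $F_{N-1}(z/\ka)=F_{-1}(\ka z)$, we find
\begin{multline*}
(1-q^2\ka w/z)(1-\ka z/w)F_{1,N}(z/\ka)F_0(w)\\
=(1-q^2\ka z/w)(1-\ka w/z)F_0(w)F_{1,N}(z/\ka).
\end{multline*}
This proves (\ref{eq:loc}).

Let $m\in\wh{M'}$ be annihilated by $G(z)$, and let $m^*\in M'^\vee$. The series $\langle m^*,G(z)F_i(w)m\rangle$ lies in the field $\KK((w^{-1}))((z^{-1}))$, and by (\ref{eq:loc}) it is annihilated by a non-zero polynomial. So it is zero. Thus the kernel of $G(z)$ is preserved by $\UU^-$, and by Lemma \ref{l:rad} it contains the image of $\Phi$. The coefficients of $G(z)$ are homogeneous, and hence $G(z)=0$ on $M''$.

We now have two actions of $\tor$ on $M''$: the given one, and that of Proposition \ref{p:miki} with the parameter $\tilde u$. They can differ only in $F_0(w)$. By (\ref{eq:EF}) the difference $G'(w)$ commutes with all $E_i(z)$, and hence with $E_{0,N}(z)$. It has the same relations with the Cartan currents as $F_0(w)$. Lemma \ref{l:boson} and (\ref{eq:kE}) therefore give, with some $c\in\KK^\times$,
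\[
k_0^-(z)\Big[\big(c\,g_0(w/\ka z)-g_1(\ka z/w)\big)G'(w)\Big]k_0^+(\ka z)^{-1}=0.
\]
The outer factors and their inverses contribute finite sums to each matrix coefficient, so they may be cancelled. Taking the coefficient of $z^{-1}$, we get $G'(w)=0$. The two actions coincide. In particular every graded $\cU$-submodule of $M''$ is a $\tor$-submodule.

The homogeneous components of the vectors in $\Phi(W\otimes M)$ span such a submodule, and by Lemma \ref{l:rad} it is all of $M''$. By (A), $W\otimes M$ is integrable over $\UN$. Hence so is $M''$. Complete reducibility for the Heisenberg algebra, and for integrable modules in the category $\mathcal O$, shows that $M''$ is a graded direct sum of $\cU$-modules $\widetilde V(\nu)$. The summands are the $\tor$-modules $M_n(\nu,\tilde u)$.
\end{proof}

\section{The fusion rules and the state--field correspondence}\label{s:fus}

\subsection{The decomposition of the tensor product}
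As is customary for vertex algebras, we define the completed product by a universal property.

\begin{defin}
The {\em product} $V\boxtimes M$ is a $\tor$-module $X$ of positive energy together with an intertwiner $V\otimes M\to\wh X$, such that every intertwiner $V\otimes M\to\wh{M'}$, with $M'$ of positive energy, factors through a unique continuous homomorphism $\wh X\to\wh{M'}$.
\end{defin}

\begin{theor}\label{t:main}
Let $N\geq3$ and $L\geq1$. Let $\bla\in P_N^+(L)^n$, $\mu\in P_N^+(L)$ and $u\in\KK^\times$, let $\bt$ be separated, and let $\tilde u$ be given by {\em(\ref{eq:u})}.\\
{\em(i)} For all $\nu\in P_N^+(L)$, $n'\in\ZZ$ and $u'\in\KK^\times$,
\[
\dim\Hom_{\tor}\big(V(\bla,\bt)\otimes M_0(\mu,u),\,\wh{M}_{n'}(\nu,u')\big)=
\begin{cases}N_{\bla\mu}^\nu&\text{if }(n',u')=(n,\tilde u),\\0&\text{otherwise.}\end{cases}
\]
{\em(ii)} The product of $V(\bla,\bt)$ and $M_0(\mu,u)$ exists, and
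\[
V(\bla,\bt)\boxtimes M_0(\mu,u)\;\cong\bigoplus_{\nu\in P_N^+(L)}M_n(\nu,\tilde u)^{\oplus N_{\bla\mu}^\nu}.
\]
\end{theor}
\begin{proof}
We keep the notation $V,W,M$ of Section \ref{s:ext}.

(i) By Proposition \ref{p:image} the space is zero unless $(n',u')=(n,\tilde u)$. Let $M'=M_n(\nu,\tilde u)$, and consider the restriction map
\begin{equation}\label{eq:res}
I_\nu:=\Hom_{\tor}(V\otimes M,\wh{M'})\longrightarrow\Hom_{\cU}(W\otimes M,\wh{M'}).
\end{equation}
By Lemma \ref{l:rad} an element of either side is determined by its component at $v_0$. So the map is injective. Let $\Phi$ belong to the right-hand side. Then $\Phi_{v_0}$ satisfies all relations of Definition \ref{d:prim}: the one with $E_0(z)$ by Proposition \ref{p:ext}, and the others by $\cU$-linearity. By Proposition \ref{p:null} it is the component at $v_0$ of an element of $I_\nu$. Hence (\ref{eq:res}) is bijective.

It remains to split off the Heisenberg algebra. On $W\otimes M$ the element $Z_r$ acts as $\theta_r+1\otimes Z_r$, where $\theta_r$ is a scalar. Up to a factor there is exactly one non-zero map $\Gamma$ from the Fock module of $H$ to its completion such that $[Z_r,\Gamma]=\theta_r\Gamma$ for all $r$, namely a normally ordered exponential. So the right-hand side of (\ref{eq:res}) is isomorphic to $\Hom_{\UN}(W\otimes V(\mu),\wh{V(\nu)})$. Its dimension is $N_{\bla\mu}^\nu$ by Proposition \ref{p:count}.

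(ii) Let $X=\bigoplus_\nu M_n(\nu,\tilde u)\otimes I_\nu^*$, with the tautological intertwiner $V\otimes M\to\wh X$. By Proposition \ref{p:image}, any intertwiner $V\otimes M\to\wh{M'}$ is given by a family of elements of the spaces $I_\nu$, of which only finitely many contribute to each degree of $M'$. It therefore factors through a continuous homomorphism $\wh X\to\wh{M'}$.

For uniqueness we show that the image of $V\otimes M$ is dense in $\wh X$. Its annihilator is a submodule of $X^\vee=\bigoplus_\nu M_n(\nu,\tilde u)^\vee\otimes I_\nu$. The modules $M_n(\nu,\tilde u)^\vee$ are irreducible, pairwise non-isomorphic, and have only scalar endomorphisms. A non-zero annihilator would thus contain $M_n(\nu,\tilde u)^\vee\otimes\Phi$ for some non-zero $\Phi\in I_\nu$. But this says that all matrix coefficients of $\Phi$ vanish.
\end{proof}

\noindent{\bf Remark.} The automorphism (\ref{eq:T}) is compatible with (\ref{eq:cop}) and preserves the isomorphism class of $V(\bla,\bt)$. So the theorem holds with $M_0$ and $M_n$ replaced by $M_m$ and $M_{m+n}$ for any $m\in\ZZ$. The products can thus be iterated, and on the labels $\mu$ they give the multiplication of the Verlinde algebra.

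\begin{example}
Let $N=3$ and $n=1$, and let $\ov\la=\ov\mu=\ov\nu$ be the highest root. The space of intertwiners has dimension $1$ for $L=2$ and dimension $2$ for $L\geq3$. So, in contrast with the case of Fock modules, an intertwiner is in general not unique up to a factor.
\end{example}

\subsection{The state--field correspondence}
Let $\phi:M\to\wh{M'}$ be a primary field. Its space of {\em descendants} is the smallest subspace of $\Hom_\KK(M,\wh{M'})$ which contains $\phi$ and, together with any $\Theta$, contains the coefficients of $[F_i(z),\Theta]K_i^+(z)^{-1}$ for all $i$.

\begin{theor}\label{t:sf}
Let $M=M_0(\mu,u)$ and $M'=M_1(\nu,u')$. For $\la\in P_N^+(L)$ put $t_\la=-q^{\la_0-(\omega,\ov\la)}u/u'$.\\
{\em(i)} Every non-zero primary field $M\to\wh{M'}$ has $\ell$-weight $\Psi_{\la,t_\la}$ for some $\la\in P_N^+(L)$. The primary fields of this $\ell$-weight form a space of dimension $N_{\la\mu}^\nu$.\\
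{\em(ii)} Each such field $\phi\neq0$ is the component at $v_0$ of a unique intertwiner $\Phi:V(\la,t_\la)\otimes M\to\wh{M'}$. The map $v\mapsto\Phi_v$ is a bijection from $V(\la,t_\la)$ onto the space of descendants of $\phi$.
\end{theor}
\begin{proof}
By Proposition \ref{p:class} the $\ell$-weight is $\Psi_{\la,t}$ for some $\la$ and $t$. By Proposition \ref{p:null} the primary fields of this $\ell$-weight correspond to the intertwiners defined on $V(\la,t)\otimes M$. Theorem \ref{t:main}(i) now gives $t=t_\la$ and the dimension. The map $v\mapsto\Phi_v$ is injective by Lemma \ref{l:rad} and the irreducibility of $V(\la,t_\la)$. Its image is the space of descendants by (\ref{eq:desc}).
\end{proof}

In particular, let $\mu=L\Lambda_0$ be the vacuum weight. Then there is, up to a factor, exactly one non-zero primary field with values in the completion of $\widetilde V(\nu)$, and its descendants form another copy of $\widetilde V(\nu)$. For any $\mu$, the algebra $\UU_v$ acts on $M$ and $M'$ in the standard way, at level $L$. The relations (\ref{eq:iE}--\ref{eq:iK}) with $0<i<N$ then say that its level $0$ action on $V(\la,t_\la)$ is its adjoint action on the fields $\Phi_v$.

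\appendix
\section{The proof of Lemma \ref{l:boson}}
We prove that for $a\leq0<b\leq a+N$
\begin{equation}\label{eq:ab}
E_{a,b}(z)=c\,uz^n\,k_a^-(z)\,F_{b,a+N}(z/\ka)\,k_b^+(z/\ka)^{-1}q^\zeta,
\end{equation}
where $c\in\KK^\times$ and $\zeta$ depend only on $a$ and $b$. The lemma is the case $b=a+N$, because $k_{a+N}^+(z/\ka)=k_a^+(\ka z)$. For $(a,b)=(0,1)$, (\ref{eq:ab}) is the definition of $E_0(z)$. We assume it for a pair with $b-a<N$, and deduce it for $(a,b+1)$ and $(a-1,b)$. Factors $K_i^{\pm1}$ are absorbed in $q^\zeta$, and moving them changes only $c$.

We use the following rule. Suppose that $h(x,y)[X(x),X'(y)]=\delta(y/x)R(y)$ for two currents and a Laurent polynomial $h$. Then the matrix coefficients of $hXX'$ and $hX'X$ are the two expansions of a rational function with at most a simple pole at $x=y$, and
\begin{equation}\label{eq:rule}
(1-y/x)\,h(x,y)X(x)X'(y)\big|_{x=y}=R(y).
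\end{equation}

We also need two commutators (cf. \cite[Section 3.2]{FJM}). For $2\leq e-b<N$,
\begin{align}
[E_b(w),F_{b,e}(y)]&=\delta(\ka y/w)\,F_{b+1,e}(y)K_b^+(y),\label{eq:c1}\\
[F_{b,e}(y),E_{e-1}(w)]&=\delta(\ka w/y)\,K_{e-1}^-(y/\ka)F_{b,e-1}(y).\label{eq:c2}
\end{align}
To get (\ref{eq:c1}), apply (\ref{eq:EF}) to $(1-y'/y)F_b(y)F_{b+1,e}(y')$. The term with $K_b^-$ is normally ordered, so it has no pole at $y'=y$ and is killed by the factor $1-y'/y$. In the other term (\ref{eq:KF}) gives
\[
(1-y'/y)K_b^+(y)F_{b+1,e}(y')=(q-q^{-1}y'/y)F_{b+1,e}(y')K_b^+(y),
\]
and we put $y'=y$. To get (\ref{eq:c2}), start from $(1-y/y')F_{b,e-1}(y')F_{e-1}(y)$. Now the term with $K_{e-1}^+$ is killed, and
\[
(1-y/y')F_{b,e-1}(y')K_{e-1}^-(y/\ka)=(q-q^{-1}y/y')K_{e-1}^-(y/\ka)F_{b,e-1}(y').
\]

\smallskip
\noindent{\em The case $b-a\leq N-2$.} We have $E_{a,b+1}(z)=(1-z/w)E_b(w)E_{a,b}(z)|_{w=z}$, and $E_b(w)$ commutes with $k_a^-(z)$. By (\ref{eq:rule}) and (\ref{eq:c1}), the factor $F_{b,a+N}(z/\ka)$ in (\ref{eq:ab}) is replaced by $F_{b+1,a+N}(z/\ka)K_b^+(z/\ka)$. Since $K_b^+(k_b^+)^{-1}=K_b(k_{b+1}^+)^{-1}$, we obtain (\ref{eq:ab}) for $(a,b+1)$.

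Likewise $E_{a-1,b}(z)=(1-w/z)E_{a,b}(z)E_{a-1}(w)|_{w=z}$, and the current $E_{a-1}(w)=E_{a+N-1}(w/\ka^2)$ commutes with $k_b^+$. By (\ref{eq:rule}) and (\ref{eq:c2}), the factor $F_{b,a+N}(z/\ka)$ is replaced by $K_{a-1}^-(z)F_{b,a+N-1}(z/\ka)$. Since $k_a^-K_{a-1}^-=K_{a-1}^{-1}k_{a-1}^-$, we obtain (\ref{eq:ab}) for $(a-1,b)$.

\smallskip
\noindent{\em The case $b-a=N-1$.} Here $F_{b,a+N}(y)=F_b(y)$, and the next fused current contains the additional scalar factor. By (\ref{eq:kE}) and (\ref{eq:EF}),
\begin{gather*}
(1-q^{-2}\ka^{-2}z/w)E_b(w)k_a^-(z)=(1-\ka^{-2}z/w)\,k_a^-(z)E_b(w),\\
(1-\ka^{-2}z/w)\,[E_b(w),F_b(z/\ka)]=\frac{1-\ka^{-2}}{q-q^{-1}}\,\delta(z/w)K_b^+(z/\ka).
\end{gather*}
As $\ka^2\neq1$, the rule (\ref{eq:rule}) gives (\ref{eq:ab}) for $(a,b+1)$. In the same way, the identities
\begin{gather*}
(1-q^{-2}\ka^{-2}w/z)\,k_b^+(z/\ka)^{-1}E_{a-1}(w)=(1-\ka^{-2}w/z)E_{a-1}(w)\,k_b^+(z/\ka)^{-1},\\
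(1-\ka^{-2}w/z)\,[F_b(z/\ka),E_{a-1}(w)]=\frac{1-\ka^{-2}}{q-q^{-1}}\,\delta(w/z)K_{a-1}^-(z)
\end{gather*}
give (\ref{eq:ab}) for $(a-1,b)$. \qed

\end{document}
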